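# A short proof of the interface foliation theorem for the Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino, Kowalczyk, Wei and Yang constructed Allen–Cahn solutions with any number of interfaces collapsing onto a nondegenerate minimal hypersurface with positive Jacobi potential. We give a short, self-contained proof of their theorem, including the gap criterion on surfaces. It uses one pointwise error estimate and one application of Schauder's fixed point theorem.

## 1. Introduction

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $N\ge2$. We consider
$$\varepsilon^2\Delta u+u-u^3=0\quad\text{on }M.\tag{1}$$
Let $\Gamma$ be a smooth closed embedded minimal hypersurface dividing $M$ into two open sets $M_\pm$, with unit normal $\mathbf n$ pointing into $M_+$. Let $(y,r)\mapsto\exp_y(r\mathbf n)$ be Fermi coordinates, and put
$$K=|A_\Gamma|^2+\operatorname{Ric}(\mathbf n,\mathbf n),\qquad J=\Delta_\Gamma+K .$$

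**Theorem.** *Assume that $K>0$ and $\ker J=0$, and let $m\ge2$.*

**(a)** *There is a set $\mathcal E\subset(0,1)$ with $\int_{\mathcal E}d\varepsilon/\varepsilon<\infty$ such that, for all small $\varepsilon\notin\mathcal E$, equation (1) has a smooth solution $u_\varepsilon$ with the following properties. As $\varepsilon\to0$, $u_\varepsilon^2\to1$ uniformly on compact subsets of $M_\pm$. In a fixed neighbourhood of $\Gamma$,*
$$u_\varepsilon=\sum_{j=1}^m(-1)^{j-1}\tanh\frac{r-\varepsilon\rho_j(y)}{\sqrt2\,\varepsilon}+\frac{(-1)^{m-1}-1}{2}+O\Big(\varepsilon^2\log\frac1\varepsilon\Big),$$
*where, in $C^2(\Gamma)$,*
$$\rho_j=\Big(j-\frac{m+1}2\Big)\Big[\sqrt2\log\frac1\varepsilon-\frac1{\sqrt2}\log\log\frac1\varepsilon\Big]+O(1).$$
*In particular, such solutions exist along a sequence $\varepsilon\to0$.*

**(b)** *Let $N=2$, so that $\Gamma$ is a closed geodesic, and put*
$$\nu_i=i(i+1)\Big(\frac1{2\pi}\int_\Gamma\sqrt K\Big)^2,\qquad 1\le i\le m-1 .$$
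*Given $c>0$, such a solution exists for every sufficiently small $\varepsilon$ satisfying*
$$\Big|\frac1{\log(1/\varepsilon)}-\frac{\nu_i}{k^2}\Big|>\frac c{k^3}\qquad\text{for all }1\le i\le m-1,\ k\ge1.\tag{2}$$

In (b) we take $\Gamma$ connected, as in [1]. For several geodesics the same proof applies, with (2) imposed for each.

### Previous work

The theorem is due to del Pino, Kowalczyk, Wei and Yang [1, Theorem 1]. They state (a) for a sequence with error $o(1)$, and (b) with unspecified $\nu_i$. The signs $(-1)^{j-1}$ are missing from their displayed statement but appear in their ansatz.

The case of one interface is due to Pacard and Ritoré [2]; see also [3]. It now has variational proofs [4, 5]. Multiple interfaces have also been obtained in symmetric settings by Guaraco, Marques and Neves [6], and in the isoparametric setting, by ODE shooting, by Henry and Petean [7]. Liu, Pacard and Wei [8] construct a different family of double layers on surfaces. To my knowledge, [1] contains the only proof of the theorem in full generality.

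### What is new

The proof in [1] runs four contraction arguments: one for an outer problem, one for a projected inner problem, and two for the reduced problem. Lipschitz estimates must be carried from each to the next. Its linear theory uses a Liouville theorem, a blow-up argument and a variational existence proof. We replace these steps as follows.

1. **The leading error is computed algebraically.** After a small correction of the amplitudes of the layers, it is the Jacobi–Toda operator times the translation mode, plus an explicit odd function (Lemma 1).
2. **The inner operator is inverted by the maximum principle.** A first-order factorization converts it into an operator with positive potential and an explicit barrier (Lemma 2).
3. **All gluing remainders go into the coercive outer equation.** There a sup-norm bound suffices (Lemma 4). The inner corrections then solve linear equations, and the whole problem becomes a single compact fixed point problem. No Lipschitz estimate is needed.

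The explicit $\nu_i$, the error rate and the bound on $\mathcal E$ are by-products.

Several ideas are borrowed. The inner–outer decomposition, the Jacobi–Toda system, its approximation to high order and the Liouville transformation come from [1]. So does the avoidance of resonances by counting eigenvalues, which goes back to Malchiodi and Montenegro [9]. The factorization is the classical one of Darboux, familiar in kink dynamics [10]. No result of these papers is used.

We use only textbook tools [11, 12]:

- the maximum principle and the standard Schauder and $W^{2,p}$ theory;
- the min–max principle, and Weyl's bound that $-\Delta_\Gamma$ has $O(\Lambda^{(N-1)/2})$ eigenvalues below $\Lambda\ge1$;
- Schauder's theorem that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is precompact.

Our rescaled metrics have uniformly bounded geometry, so elliptic estimates on their unit balls have uniform constants. Throughout, $\varepsilon$ is small and constants are independent of $\varepsilon$.

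## 2. The approximate solution

Put $\delta=\sqrt2\,\varepsilon$ and $F(u)=2u-2u^3$. Then (1) reads
$$S(u):=\delta^2\Delta u+F(u)=0 .$$
The function $w=\tanh$ satisfies
$$w'=1-w^2,\qquad w''=-2ww'=-F(w),\qquad F'(w)=6w'-4 .$$
Define $\lambda$ by $24e^{-2\lambda}=\lambda\delta^2$. Then
$$\lambda=\log\frac1\varepsilon-\frac12\log\log\frac1\varepsilon+O(1),\qquad e^{-\lambda}\le\sqrt\lambda\,\delta.\tag{3}$$

Fix a tube $|r|\le2r_0$ on which Fermi coordinates are valid, and set $z=r/\delta$. In the tube, $g=dr^2+g_r$ and $\Delta=\partial_r^2+H\partial_r+\Delta_{g_r}$. Minimality and the Riccati equation give $H=-Kr+O(r^2)$. Hence
$$\delta^2\Delta v=v_{zz}+\delta^2(\Delta_\Gamma v-Kzv_z)+O\Big(\delta^3|z|\big(|\nabla_yv|+|\nabla^2_yv|\big)+\delta^3z^2|v_z|\Big).\tag{4}$$

Let $h$ range over a fixed bounded subset of $C^2(\Gamma;\mathbb R^m)$. For $1\le j\le m$ put
$$s_j=(-1)^{j-1},\qquad p_j=j-\tfrac{m+1}2,\qquad f_j=\lambda p_j+h_j,\qquad t_j=z-f_j(y).$$
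Write $w_j,w_j',w_j''$ for $w,w',w''$ evaluated at $t_j$. Let
$$q_j=e^{-2(f_{j+1}-f_j)}\quad(1\le j<m),\qquad q_0=q_m=0 .$$
Thus $q_j=O(e^{-2\lambda})=O(\lambda\delta^2)$ in $C^2(\Gamma)$. The *Jacobi–Toda operator* is
$$\mathcal T_j(h)=Jf_j+24\delta^{-2}(q_j-q_{j-1}).$$
Our approximate solution in the tube is $U=U_0+U_1$, where
$$U_0=\frac{s_m-1}2+\sum_{j=1}^ms_jw_j,\qquad U_1=6\sum_{j=1}^{m-1}s_jq_j(w_{j+1}-w_j).$$

**Lemma 1.** *Uniformly in the tube,*
$$F'(U)=-4+6\sum_jw_j'+O(e^{-\lambda}),\tag{5}$$
$$S(U)=\sum_js_j\big[E_j(y,t_j)-\delta^2\mathcal T_j(h)\,w_j'\big]+O(\lambda^2\delta^3),\tag{6}$$
*where $E_j$ is the following odd function of $t$:*
$$E_j(y,t)=\big(\delta^2|\nabla h_j|^2+12(q_{j-1}+q_j)\big)w''(t)-\delta^2K\,t\,w'(t).$$

*Proof.* Fix a point $(y,z)$ and choose $j$ minimizing $|t_j|$. Then $|t_i|\ge(|i-j|-\frac12)\lambda-C$ for $i\ne j$. Put
$$x=w_j,\qquad a=1-w_{j-1},\qquad b=1+w_{j+1},$$
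with $a=0$ if $j=1$ and $b=0$ if $j=m$. Let $\equiv$ denote equality up to $O(e^{-3\lambda})$.

The quantities $a$, $b$ and $w_i'$ for $i\ne j$ are $O(e^{-\lambda})$. Also $ab\le4q_{j-1}q_j\equiv0$, and $w_i\equiv\operatorname{sign}(j-i)$ for $|i-j|\ge2$. Therefore
$$s_jU_0\equiv x+a-b,\qquad s_jU_1\equiv6q_{j-1}(1-x)-6q_j(1+x),$$
and likewise for second derivatives in $z$. In particular $s_jU=x+O(e^{-\lambda})$. This proves (5), since $F'$ is even.

Expanding the cubic and dropping multiples of $ab$, we get
$$\begin{aligned}s_j\big(\partial_z^2U_0+F(U_0)\big)&\equiv F(x+a-b)-F(x)+F(1-a)+F(b-1)\\&\equiv6a(1+x)(1-x-a)-6b(1-x)(1+x-b).\end{aligned}$$
The identity $e^{2t}=(1+w(t))/(1-w(t))$ gives
$$a(1+x)=q_{j-1}(1-x)(2-a),\qquad b(1-x)=q_j(1+x)(2-b).$$
Consequently
$$s_j\big(\partial_z^2U_0+F(U_0)\big)\equiv12q_{j-1}(1-x)^2-12q_j(1+x)^2 .$$

Next, $F(U)-F(U_0)\equiv F'(x)U_1$, and
$$\big(\partial_z^2+F'(x)\big)(1\pm x)=2(1\pm x)^2(1\mp2x).$$
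Adding the contribution of $U_1$, we obtain
$$s_j\big(\partial_z^2U+F(U)\big)\equiv24(1-x^2)\big[q_{j-1}(1-x)-q_j(1+x)\big].$$
The corresponding expression for any index $i\neq j$ is $\equiv0$. So at every point
$$\partial_z^2U+F(U)\equiv\sum_is_i\big[12(q_{i-1}+q_i)w_i''-24(q_i-q_{i-1})w_i'\big].\tag{7}$$

Finally, use (4), together with $z=t_i+f_i$ and $(1+z^2)w_i'=O(\lambda^2)$:
$$(\delta^2\Delta-\partial_z^2)w_i=\delta^2\big[|\nabla h_i|^2w_i''-(Jf_i+Kt_i)w_i'\big]+O(\lambda^2\delta^3).$$
Since $\delta|z|\le2r_0$, (4) also gives $(\delta^2\Delta-\partial_z^2)U_1=O(\lambda\delta^3)$. Combining these with (7) and (3) proves (6). ∎

## 3. The linear problem on the cylinder

Give $Z=\Gamma\times\mathbb R$ the metric $\delta^{-2}g_0+dt^2$, so that $\Delta_Z=\delta^2\Delta_\Gamma+\partial_t^2$. Let $X_k$ be the space of $C^k$ functions on $Z$ with finite norm
$$\|\phi\|_k=\sup_Z\ \cosh t\sum_{i\le k}|\nabla_Z^i\phi| .$$
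Put
$$L=\Delta_Z-4+6w',\qquad P\beta(y)=\frac34\int_{\mathbb R}\beta(y,t)\,w'(t)\,dt .$$
Note that $Pw'=1$.

**Lemma 2.** *There is a linear operator $G:X_1\to X_2$, bounded uniformly in $\delta$, such that $LG\beta=(P\beta)w'-\beta$.*

*Proof.* Replacing $\beta$ by $\beta-(P\beta)w'$, we may assume $P\beta=0$. Let $D=-\partial_t+2w$ and $D^*=\partial_t+2w$. Then
$$DD^*=-\partial_t^2+4-6w',\qquad D^*D=-\partial_t^2+2+2w^2 .$$
Hence $\widetilde L=-\Delta_Z+2+2w^2$ satisfies $-LD=D\widetilde L$. Its potential is positive, and $\widetilde L(\operatorname{sech}t)=3\operatorname{sech}t$.

Since $P\beta=0$, we may define
$$\gamma(y,t)=\frac1{w'(t)}\int_t^\infty\beta w'=-\frac1{w'(t)}\int_{-\infty}^t\beta w' .$$
Then $D\gamma=\beta$. Using the first formula for $t\ge0$ and the second for $t\le0$, we find $\|\gamma\|_1\le C\|\beta\|_1$.

Solve $\widetilde Lv=\gamma$ on $\Gamma\times[-T,T]$ with zero boundary values. The maximum principle gives $|v|\le\frac13\|\gamma\|_0\operatorname{sech}t$. Letting $T\to\infty$, we obtain a solution on $Z$ with the same bound. It is the only decaying solution, again by the maximum principle, so it depends linearly on $\beta$. Interior Schauder estimates give $\|v\|_2\le C\|\beta\|_1$.

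Set $G\beta=Dv$. Then $LG\beta=-D\gamma=-\beta$ in the sense of distributions. A second use of Schauder estimates gives $\|G\beta\|_2\le C\|\beta\|_1$. ∎

## 4. The Jacobi–Toda operator

Define $V:\mathbb R^m\to\mathbb R$ by $V(h)=\frac12\sum_{j=1}^{m-1}e^{-2(h_{j+1}-h_j)}$. By the choice of $\lambda$,
$$\mathcal T(h)=Jh+\lambda\big(Kp+\nabla V(h)\big).$$

**An almost exact zero.** Let $W=\{\xi\in\mathbb R^m:\sum\xi_j=0\}$. We have $\nabla V(h)\in W$, and for $j<m$ the sum of its first $j$ entries is $e^{-2(h_{j+1}-h_j)}$. Thus $\nabla V$ maps $W$ diffeomorphically onto the open cone of vectors in $W$ whose first $m-1$ partial sums are positive. Call the inverse $\Phi$.

The partial sums of $-Kp$ are $Kj(m-j)/2>0$. So for small $\sigma=1/\lambda$ we may define
$$h^{(0)}=\Phi(-Kp),\qquad h^{(l+1)}=\Phi\big(-Kp-\sigma Jh^{(l)}\big).$$
Each $h^{(l)}$ is smooth in $(y,\sigma)$ near $\sigma=0$. By induction and the mean value formula, $h^{(l)}-h^{(l-1)}$ is $\sigma^l$ times a smooth function. Moreover $\mathcal T(h^{(l)})=J(h^{(l)}-h^{(l-1)})$. Hence $\bar h:=h^{(4N+3)}$ is bounded in $C^2$ and
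$$\|\mathcal T(\bar h)\|_{C^1}\le C\lambda^{-4N-3}.\tag{8}$$

**The linearization.** We have $\nabla^2V(h^{(0)})=KQ$, where $Q$ is the constant symmetric matrix with
$$\langle Q\xi,\xi\rangle=\sum_{j=1}^{m-1}j(m-j)(\xi_{j+1}-\xi_j)^2 .$$
Explicitly, $(Q\xi)_j=d(j-1)-d(j)$, where $d(j)=j(m-j)(\xi_{j+1}-\xi_j)$. For $\xi_j=j^i$ this is $i(i+1)j^i$ plus lower powers of $j$. So $Q$ is triangular in the basis $1,j,\dots,j^{m-1}$, and its eigenvalues on $W$ are $i(i+1)$ for $1\le i\le m-1$. (This is the classical difference operator of the discrete Chebyshev polynomials.)

The linearization of $\mathcal T$ at $\bar h$ is the self-adjoint operator
$$\mathcal A=J+\lambda\nabla^2V(\bar h)=\Delta_\Gamma+\lambda KQ+\Theta(y,1/\lambda),\tag{9}$$
where $\Theta(y,\sigma)$ is a symmetric matrix, smooth up to $\sigma=0$. Call $\lambda$ *resonant* if $\mathcal A$ has an eigenvalue in $(-\lambda^{-N},\lambda^{-N})$.

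**Lemma 3.**

1. *The set of large resonant $\lambda$ has finite Lebesgue measure.*
2. *If $N=2$, (2) holds and $\varepsilon$ is small depending on $c$, then $\lambda$ is not resonant.*
3. *If $\lambda$ is large and not resonant, then $\mathcal A^{-1}:C^{0,1/4}\to C^{2,1/4}$ has norm at most $C\lambda^{2N}$.*

*Proof.* The operator $\mathcal A$ preserves the splitting $\mathbb R^m=W\oplus W^\perp$. On $W^\perp$-valued functions it equals $J$, which is invertible and independent of $\lambda$. So in parts 1 and 2 we need only consider $W$-valued functions.

*Part 1.* Let $\mu_1(\lambda)\le\mu_2(\lambda)\le\cdots$ be the eigenvalues of $-\mathcal A$. On $W$, for large $\lambda$,
$$\partial_\lambda\big(\lambda KQ+\Theta(y,1/\lambda)\big)=KQ+O(\lambda^{-2})\ge\kappa>0 .$$
By min–max, $\mu_i(\lambda)-\mu_i(\lambda')\ge\kappa(\lambda'-\lambda)$ for $\lambda'>\lambda$. Hence, for each $i$, the set
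$$\{\lambda\in[\Lambda,2\Lambda]:|\mu_i(\lambda)|<\Lambda^{-N}\}$$
has measure at most $2\Lambda^{-N}/\kappa$. Since $-\mathcal A\ge-\Delta_\Gamma-C\Lambda$ on this range, Weyl's bound shows that the set is empty for all but $O(\Lambda^{(N-1)/2})$ indices $i$. So the resonant values in $[\Lambda,2\Lambda]$ have measure $O(\Lambda^{-(N+1)/2})$. Now sum over dyadic $\Lambda$.

*Part 2.* Let $y$ be arclength and put $d\theta=\sqrt K\,dy$, so that $\theta$ has period $\ell=\int_\Gamma\sqrt K$. Substituting $K^{-1/4}v$ in (9), the terms containing $v_\theta$ cancel, and
$$\mathcal A(K^{-1/4}v)=K^{3/4}(v_{\theta\theta}+\lambda Qv)+O(|v|).$$
By Fourier series, the eigenvalues of $\partial_\theta^2+\lambda Q$ are $(2\pi/\ell)^2(\nu_i\lambda-k^2)$, for integers $k\ge0$.

Put $\tau=\log(1/\varepsilon)$. For $1\le k\le2\sqrt{\nu_i\tau}$, condition (2) gives
$$|\nu_i\tau-k^2|>\frac{c\tau}k\ge\frac{c\sqrt\tau}{2\sqrt{\nu_i}} .$$
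For all other $k\ge0$ we have $|\nu_i\tau-k^2|\ge\nu_i\tau$. Since $\lambda-\tau=O(\log\tau)$, it follows that
$$\|\mathcal A\xi\|_{L^2}\ge(c'\sqrt\lambda-C)\|\xi\|_{L^2}$$
for some $c'>0$. So $\lambda$ is not resonant.

*Part 3.* The operator $\mathcal A$ is invertible, and $\|\xi\|_{L^2}\le\lambda^N\|\mathcal A\xi\|_{L^2}$. In the metric $\lambda g_0$, the operator $\lambda^{-1}\mathcal A$ is the Laplacian plus a potential bounded in $C^1$. Apply Schauder estimates and interpolation on unit balls of this metric, and scale back. This gives
$$\|\xi\|_{C^{2,1/4}}\le C\lambda^{9/8}\big(\|\mathcal A\xi\|_{C^{0,1/4}}+\lambda^{(N-1)/4}\|\xi\|_{L^2}\big)\le C\lambda^{2N}\|\mathcal A\xi\|_{C^{0,1/4}} .\qquad∎$$

## 5. Proof of the theorem

Fix a small $\varepsilon$ for which $\lambda$ is not resonant. For $\psi\in C^1(M)$ write $\|\psi\|_*=\|\psi\|_\infty+\delta\|\nabla\psi\|_\infty$. Our unknowns range over the closed convex set
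$$\mathcal C=\big\{(h,\psi)\in C^2(\Gamma;\mathbb R^m)\times C^1(M):\ \|h-\bar h\|_{C^2}\le\lambda^{-2N-2},\ \|\psi\|_*\le\delta^{5/2}\big\}.$$
All estimates below are uniform on $\mathcal C$.

### The function associated with $(h,\psi)$

Fix a smooth cutoff $\chi(r)$ that equals $1$ for $|r|\le r_0$ and is supported in $|r|<2r_0$. Let $\psi_j(y,t)$ be the value of $\chi\psi$ at the point $(y,r)$ with $r=\delta(t+f_j(y))$, extended by zero to $Z$. Then $|\psi_j|+|\nabla_Z\psi_j|\le C\delta^{5/2}$. Define
$$\beta_j=s_jE_j+6w'\psi_j,\qquad\phi_j=G\beta_j,\qquad B_j=s_j\delta^{-2}P\beta_j .$$
We have $\|\beta_j\|_1\le C\lambda\delta^2$, so Lemma 2 gives
$$\|\phi_j\|_2\le C\lambda\delta^2,\qquad L\phi_j+6w'\psi_j=s_j(\delta^2B_jw'-E_j).\tag{10}$$
Since $E_j$ is odd in $t$, $PE_j=0$. Hence $|B_j|\le C\delta^{1/2}$ and $|\nabla_\Gamma B_j|\le C\delta^{-1/2}$. By interpolation,
$$\|B\|_{C^{0,1/4}(\Gamma)}\le C\delta^{1/4}.\tag{11}$$

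Let $\hat\phi_j(y,z)=\phi_j(y,t_j)$. Let $u_\infty$ equal $-1$ on $M_-$ and $s_m$ on $M_+$. Define functions on $M$ by
$$u=\chi\Big(U+\sum_j\hat\phi_j\Big)+(1-\chi)u_\infty+\psi,$$
$$R=\delta^2\Delta(u-\psi)+F(u)+4\psi+\delta^2\chi\sum_js_j\big(\mathcal T_j(h)-B_j\big)w_j' .\tag{12}$$
Since $u-\psi\in C^2(M)$, the function $R$ is continuous. By (12), $u$ solves $S(u)=0$ as soon as
$$\mathcal T(h)=B,\qquad(4-\delta^2\Delta)\psi=R.\tag{13}$$

**Lemma 4.** $\|R\|_\infty\le C\lambda^2\delta^3$.

*Proof.* First consider the complement of $\{|r|\le r_0\}$. There $|t_j|\ge r_0/(2\delta)$ on the support of $\chi$. So $u-\psi-u_\infty$, its first two derivatives, and the last term of (12) are all exponentially small in $1/\delta$. Also $F(u_\infty+\psi)+4\psi=O(\psi^2)=O(\delta^5)$. This proves the bound in that region.

Now let $|r|\le r_0$. Then $u=U+\varphi$, where $\varphi=\sum_j\hat\phi_j+\psi=O(\lambda\delta^2)$. For $i\neq j$,
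$$|w_i'\hat\phi_j|\le C\lambda\delta^2e^{-|t_i|-|t_j|}\le C\lambda\delta^2e^{-\lambda}.$$
Thus Taylor's formula, (5) and (3) give
$$F(u)+4\psi=F(U)+\sum_j\big[(6w_j'-4)\hat\phi_j+6w_j'\psi\big]+O(\lambda^2\delta^3).\tag{14}$$

Put $\omega_j=\lambda\delta^2\operatorname{sech}t_j$. The first two derivatives of $f_j$ are bounded, so (10) and the chain rule give
$$|\partial_z\hat\phi_j|+\delta|\nabla_y\hat\phi_j|+\delta^2|\nabla_y^2\hat\phi_j|\le C\omega_j,$$
$$(\partial_z^2+\delta^2\Delta_\Gamma)\hat\phi_j=(\Delta_Z\phi_j)(y,t_j)+O(\delta\omega_j).$$
By (4) and $|z|\le|t_j|+C\lambda$,
$$\delta^2\Delta\hat\phi_j-(\Delta_Z\phi_j)(y,t_j)=O\big(\delta(1+|z|)\omega_j\big)=O(\lambda^2\delta^3).\tag{15}$$

Combining (14) and (15),
$$\delta^2\Delta(u-\psi)+F(u)+4\psi=S(U)+\sum_j(L\phi_j+6w'\psi_j)(y,t_j)+O(\lambda^2\delta^3).$$
By (6) and (10), the terms $E_j$ cancel, and the right side equals
$$-\delta^2\sum_js_j\big(\mathcal T_j(h)-B_j\big)w_j'+O(\lambda^2\delta^3).$$
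In view of (12), this is the claim. ∎

### The fixed point

Write $\mathcal T(h)=\mathcal T(\bar h)+\mathcal A(h-\bar h)+\mathcal N(h)$, where
$$\mathcal N(h)=\lambda\big[\nabla V(h)-\nabla V(\bar h)-\nabla^2V(\bar h)(h-\bar h)\big].$$
By Taylor's formula, $\|\mathcal N(h)\|_{C^1}\le C\lambda\|h-\bar h\|_{C^1}^2\le C\lambda^{-4N-3}$. System (13) says that $(h,\psi)$ is a fixed point of the map $(h,\psi)\mapsto(h^+,\psi^+)$ given by
$$h^+=\bar h+\mathcal A^{-1}\big(B-\mathcal T(\bar h)-\mathcal N(h)\big),\qquad\psi^+=(4-\delta^2\Delta)^{-1}R .$$

*The map preserves $\mathcal C$.* By Lemma 3(3), (8) and (11),
$$\|h^+-\bar h\|_{C^{2,1/4}}\le C\lambda^{2N}\big(\delta^{1/4}+\lambda^{-4N-3}\big)\le\lambda^{-2N-2},$$
because $\lambda$ grows only logarithmically in $1/\delta$. The maximum principle gives $\|\psi^+\|_\infty\le\frac14\|R\|_\infty$. The interior gradient estimate on balls of radius $\delta$ and Lemma 4 then give
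$$\|\psi^+\|_*\le C\|R\|_\infty\le C\lambda^2\delta^3\le\delta^{5/2}.$$

*Its image is precompact.* For our fixed $\varepsilon$, the image is bounded in $C^{2,1/4}(\Gamma)\times W^{2,2N}(M)$. This space embeds compactly in $C^2\times C^1$.

*It is continuous.* Composition of $C^k$ maps is jointly continuous in $C^k$ on compact sets, and the $\psi_j$ are supported in a fixed compact subset of $Z$. So $\beta_j\in X_1$ depends continuously on $(h,\psi)$. The same follows in turn for $B\in C^1(\Gamma)$, $\phi_j\in X_2$, $u-\psi\in C^2(M)$ and $R\in C^0(M)$, and hence for $(h^+,\psi^+)$.

Schauder's theorem gives a fixed point. The associated function $u\in W^{2,2N}(M)$ solves (1), and it is smooth by elliptic regularity.

### Conclusion

For $|r|\le r_0$ we have $u=U_0+O(\lambda\delta^2)$. Set $\rho_j=\sqrt2f_j=\sqrt2(\lambda p_j+h_j)$. Since $h$ is bounded in $C^2$, (3) gives both expansions in the theorem. On compact subsets of $M_\pm$ we have $u=u_\infty+O(\delta^{5/2})$.

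So the required solution exists whenever $\varepsilon$ is small and $\lambda$ is not resonant. Let $\mathcal E$ be the set of small $\varepsilon$ for which $\lambda$ is resonant. Since $|d\varepsilon/\varepsilon|=(1+\frac1{2\lambda})\,|d\lambda|$, Lemma 3(1) gives $\int_{\mathcal E}d\varepsilon/\varepsilon<\infty$. This proves (a), and Lemma 3(2) proves (b). ∎

**Remark.** Separation was used only to choose $\mathbf n$ and to define $u_\infty$. For even $m$ we have $u_\infty\equiv-1$, so it suffices that $\Gamma$ be two-sided.
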